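# Exact Results for High-$p_T$ Elliptic Flow from Energy Loss in Small Collision Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the correlation between high-$p_T$ and soft elliptic flow for a medium of $N$ independent, Gaussian-distributed sources, with soft flow following the initial geometry. If the sources attenuate partons independently, spread no faster than $c/\sqrt2$, and leave a mean survival factor of at least $1/6$, then $v_2\{\mathrm{SP}\}$ is strictly positive. This holds for every $N\ge2$, every mean eccentricity and any time dependence of the loss rate, to all orders in the optical depth. The speed $c/\sqrt2$ is optimal. We bound $v_2\{\mathrm{SP}\}$ on both sides by the system-size dependence of $R_{AB}$, and obtain $v_2\{\mathrm{SP}\}$ and $v_2\{4\}$ in closed form for weak quenching. Finally, we show that the hard and soft event planes can decorrelate completely while the response of $v_2\{\mathrm{SP}\}$ to eccentricity is undiminished. A vanishing $v_2\{\mathrm{SP}\}$ is therefore not a generic prediction of energy loss in small systems.

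## 1 Introduction

Light-ion collisions at the LHC have extended the observation of high-$p_T$ hadron suppression from Pb+Pb to O+O [1]. In $p$+Pb, a positive high-$p_T$ $v_2$ is seen with no clear suppression. Faraday *et al.* [2], using the calculation of Ref. [3], found sizeable suppression but $v_2\{\mathrm{SP}\}\approx0$ in $p$+Pb, O+O and Ne+Ne. They attributed this to decorrelation of the hard and soft event planes and argued that it is generic to energy loss. Other calculations give a finite $v_2$ in O+O [4,5], as do preliminary CMS data [6].

This disagreement between simulations raises two questions. When must energy loss give a positive $v_2\{\mathrm{SP}\}$, and does event-plane decorrelation remove it?

On the first question, approximate relations between $v_2$, eccentricity and suppression are known for smooth media [7–9]. Linear response to the soft flow has been found in event-by-event simulations [10], and transverse expansion is known to reduce $v_2$ [11,12]. These results do not fix the sign for a few fluctuating sources. On the second question, event-plane misalignment has been studied numerically [3,13].

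We answer both questions analytically in the Gaussian independent-source model, a standard description of small-system eccentricities [14,15].

## 2 Model and results

We set $c=1$ and identify the transverse plane with $\mathbb C$, with the parton moving along the positive real axis. An event contains $N=n+1\ge2$ sources at independent positions $z_0,\dots,z_n$, with density

$$
G_M(z)=\frac{\sqrt{\det M}}{2\pi}\,e^{-z\cdot Mz/2},\qquad
M=\frac{1+\epsilon_0(\sigma_3\cos2\psi+\sigma_1\sin2\psi)}{\rho^2}. \tag{1}
$$

Here $\sigma_i$ are Pauli matrices, $\rho$ is the size, $0\le\epsilon_0<1$ is the mean eccentricity, and the reaction-plane angle $\psi$ is uniform. We call the ensemble *round* if $\epsilon_0=0$.

An orthogonal transformation removes the centre of mass. It leaves $n$ independent coordinates $w_j$ with density $G_M$, where $w_1=(z_1-z_0)/\sqrt2$. The quadrupole and squared size of the event are

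$$
Q=\sum_{j=1}^n w_j^2,\qquad W=\sum_{j=1}^n|w_j|^2 .
$$

Let $Y$ be the factor by which the medium reduces the yield at a given $p_T$, so that $R\equiv R_{AB}=\langle Y\rangle$. Let $V$ be the soft flow vector in the same frame. The yield-weighted scalar product [10] is

$$
v_2\{\mathrm{SP}\}=\frac{\langle Y\,\mathrm{Re}\,V\rangle}{R\,\langle|V|^2\rangle^{1/2}}. \tag{2}
$$

We write $v_2^Q$ for Eq. (2) with linear response to the quadrupole, $V\propto-Q$. We write $v_2^\varepsilon$ for response to the participant eccentricity, $V\propto-Q/W$. Independent zero-mean noise in $V$ multiplies either by a positive constant. In a round ensemble $\langle|Q|^2\rangle=8n\rho^4$, and we define the rms eccentricity

$$
\epsilon=\langle|Q|^2\rangle^{1/2}/\langle W\rangle=\sqrt{2/n}.
$$

### 2.1 An identity for arbitrary dynamics

**Proposition 1.** *Let $Y$ be any bounded function of the relative source positions, and let $v_2^{\rm RP}=\langle Y\cos2\psi\rangle/R$. In the round ensemble,*

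$$
v_2^Q=\epsilon\,\frac{\partial v_2^{\rm RP}}{\partial\epsilon_0}\bigg|_{\epsilon_0=0}. \tag{3}
$$

*Proof.* At $\epsilon_0=0$, the logarithmic $\epsilon_0$-derivative of $\prod_jG_M(w_j)$ is $-\mathrm{Re}(Qe^{-2i\psi})/2\rho^2$. Hence $\partial v_2^{\rm RP}/\partial\epsilon_0=-\langle Y\,\mathrm{Re}\,Q\rangle/(4\rho^2R)$. Comparison with Eq. (2) gives Eq. (3). ∎

This fluctuation–response relation allows any hydrodynamic evolution, freeze-out and energy loss kernel. It shows that $v_2^Q$ vanishes only if the model also has no linear response to a mean elliptic deformation. The remaining task is to determine that response.

### 2.2 Positivity to all orders in the optical depth

Let the parton be born at $z_0$. Let $\Gamma(x,\tau)\ge0$ be the attenuation rate at time $\tau$ and displacement $x$ from one source. We take

$$
Y=\prod_{j=1}^n\,[1-a(z_j-z_0)],\qquad a=1-e^{-\chi},\qquad
\chi(y)=\int_0^\infty d\tau\,\Gamma(\tau-y,\tau). \tag{4}
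$$

This is the usual quenching factor for independent emissions and a steep spectrum [16], with a rate additive over sources. The function $\Gamma$ may include any path-length weight, longitudinal dilution, flow factor, formation time and lifetime. Independent fluctuations of the source strengths replace $a$ by its mean. We assume that $a$ is nonzero on a set of positive area.

The sources *spread with speed at most* $u<1$ if $\Gamma(x,\tau)=0$ for $|x|>u\tau$. A source may thus have radius $u\tau_0$ when energy loss begins at time $\tau_0$. The parton outruns its parent source, and $a$ is supported in the convex wedge

$$
|\arg y|\le\arcsin u,\qquad\text{in which}\qquad (1-2u^2)|y|^2\le\mathrm{Re}\,y^2\le|y|^2. \tag{5}
$$

The mean survival factor of a parton born at $x$ is

$$
S(x)=[1-q(x)]^n,\qquad q(x)=\nu\int d^2y\,a(y)\,e^{-(x+y)\cdot M(x+y)/2}, \tag{6}
$$

where $\nu=\sqrt{\det M}/2\pi$. Let $S_0$ be the infimum of $S$ over $x$ and $\psi$.

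**Theorem 2.** *Let $u\le1/\sqrt2$.*

*(a) If $S_0\ge1/6$, or if $a$ is log-concave, then $v_2^Q>0$ for every $N\ge2$ and every $\epsilon_0$.*

*(b) If the ensemble is round and $S_0\ge1/6$, then*

$$
(1-2u^2)\,\frac{\epsilon\Lambda}{4}\le v_2^Q\le\frac{\epsilon\Lambda}{4},\qquad
\Lambda=\frac{2n\,(R_{N-1}-R_N)-\rho\,\partial_\rho R_N}{R_N}, \tag{7}
$$

*where $R_N(\rho)$ is the nuclear modification factor for $N$ sources.*

*(c) If, in addition to the hypotheses of (b), $a(\lambda y)\ge\lambda^{\beta-2}a(y)$ for all $\lambda\ge1$ and some $\beta>0$, then*

$$
v_2^Q\ge(1-2u^2)\,\frac\beta4\,\frac{S_0\ln(1/S_0)}{1-S_0}\;\epsilon\;\frac{1-R}{R}. \tag{8}
$$

*For every $u>1/\sqrt2$ there is a rate with $S_0\ge1/6$ and $v_2^Q<0$.*

The allowed speeds include the conformal sound speed $1/\sqrt3$. The condition on $S_0$ concerns an event average, so individual sources may be black. As $u\to0$, Eq. (7) becomes an exact relation between $v_2$ and the system-size dependence of $R_{AB}$.

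The proof rests on an identity for $\Phi_n(\nu,M)=\int G_M(1-q)^n$, in which $\nu$ and $M$ are treated as independent. Let $[\,\cdot\,]_x$ denote the average over $y$ with the normalised integrand of Eq. (6), and put $m=[y]_x$. Define

$$
h(q)=1-(1-q)^n,\qquad H(q)=\frac1q\int_0^q s\,h'(s)\,ds,
$$

$$
c_1=2H-qh',\qquad c_2=qh'-H .
$$

**Lemma.** *At fixed $\nu$, for any symmetric variation $\delta M$,*

$$
\delta\Phi_n=\frac12\int d^2x\,G_M(x)\,\Big\{c_1\;m\cdot\delta M\,m+c_2\,[\,y\cdot\delta M\,y\,]_x\Big\}. \tag{9}
$$

*For $0<q<1$ we have $c_1\ge0$, and $c_2>0$ whenever $(1-q)^n\ge1/6$.*

*Proof.* Write $M=L^TL$ and $\xi=Lx$. Then $\xi$ has the standard Gaussian density $G$, and $q=\nu\int d^2y\,a(y)e^{-|\xi+Ly|^2/2}$. Let $\mu=Lm$, and let $C$ be the covariance of $Ly$ under $[\,\cdot\,]_x$. Differentiation in $\xi$ gives

$$
\nabla q=-(\xi+\mu)\,q,\qquad \partial_i\mu_j=-C_{ij}.
$$

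Vary $L\to(1+J)L$ with $J$ symmetric, so that $\delta M=2L^TJL$. Then $\delta q=\nabla\cdot(qJ\mu)$, and

$$
\delta\Phi_n=\int G\,\big\{qh'\,\mathrm{tr}JC-h'\,\nabla q\cdot J\mu\big\}.
$$

Since $H\le nq/2$ and $a\le1$, the vector $H\mu$ grows at most linearly in $\xi$. Therefore $\int\nabla\cdot(GHJ\mu)=0$. Using $-\xi=\mu+\nabla q/q$ and $H'+H/q=h'$, this reads

$$
0=\int G\,\big\{H\,\mu\cdot J\mu+h'\,\nabla q\cdot J\mu-H\,\mathrm{tr}JC\big\}.
$$

Adding the last two equations and substituting $\mathrm{tr}JC=[Ly\cdot JLy]_x-\mu\cdot J\mu$ gives Eq. (9).

Because $h'$ is non-increasing, $H\ge qh'/2$, so $c_1\ge0$. For $c_2$, put $(1-q)^n=e^{-X}$. Direct integration gives

$$
(n+1)\,q\,c_2=e^{-X}\Big[1+\frac{nq}{1-q}+\frac{n^2q^2}{1-q}\Big]-1\ \ge\ e^{-X}(1+X+X^2)-1.
$$

The inequality uses $q/(1-q)=e^{X/n}-1$ and $q^2/(1-q)=4\sinh^2(X/2n)$. The function $(e^X-1-X)/X^2$ is increasing, and at $X=\ln6$ it equals $3.2082\ldots/3.2104\ldots<1$. Hence $c_2>0$ for $0<X\le\ln6$. ∎

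*Proof of Theorem 2.* Let $\partial_3$ be the derivative along $\delta M=\sigma_3$ at fixed $\nu$. Note that $y\cdot\sigma_3y=\mathrm{Re}\,y^2$.

*Step 1: $\partial_3\Phi_n>0$.* By convexity, $m$ lies in the wedge (5). Since $u\le1/\sqrt2$, both $\mathrm{Re}\,m^2$ and $[\mathrm{Re}\,y^2]_x$ are positive. If $S_0\ge1/6$, the Lemma gives the claim.

If $a$ is log-concave, so are the distributions of the nonnegative variables $y_\pm=\mathrm{Re}\,y\pm\mathrm{Im}\,y$. Any nonnegative log-concave variable has a second moment at most twice its squared mean [17]. The Cauchy–Schwarz inequality then gives

$$
[\mathrm{Re}\,y^2]_x=[y_+y_-]_x\le2[y_+]_x[y_-]_x=2\,\mathrm{Re}\,m^2 .
$$

Wherever $c_2\le0$, the braces in Eq. (9) are therefore at least $(c_1+2c_2)\,\mathrm{Re}\,m^2=qh'\,\mathrm{Re}\,m^2>0$. They are also positive wherever $c_2>0$.

*Step 2: the correlator.* At fixed $\psi$, let

$$
t=\mathrm{tr}\,M^{-1}\sigma_3=-\frac{2\rho^2\epsilon_0\cos2\psi}{1-\epsilon_0^2}.
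$$

Differentiate $\langle Y\rangle_M=\Phi_n$ along $\sigma_3$, now letting $\nu$ follow $M$. This gives

$$
\tfrac12nt\,\Phi_n-\tfrac12\langle Y\,\mathrm{Re}\,Q\rangle_M=\partial_3\Phi_n+\tfrac12t\,\nu\partial_\nu\Phi_n .
$$

Since $\nu\partial_\nu\Phi_n=n(\Phi_n-\Phi_{n-1})$, we obtain

$$
-\langle Y\,\mathrm{Re}\,Q\rangle=2\int_0^{2\pi}\frac{d\psi}{2\pi}\Big\{\partial_3\Phi_n+\frac{n\rho^2\epsilon_0}{1-\epsilon_0^2}\,\Phi_{n-1}\cos2\psi\Big\}. \tag{10}
$$

*Step 3: part (a).* The first term in Eq. (10) is positive by Step 1. In the second, pair each $\psi$ having $\cos2\psi>0$ with $\pi/2-\psi$. The two matrices have the same $\nu$, and

$$
M(\psi)-M(\pi/2-\psi)=2\epsilon_0\rho^{-2}\cos2\psi\;\sigma_3 .
$$

At fixed $\nu$ and $x$, $q$ is convex in $M$. On the segment joining the two matrices it therefore does not exceed its larger endpoint value. Step 1 thus applies to $\Phi_{n-1}$ along the whole segment, with $\Phi_0=1$ as a trivial case. Hence $\Phi_{n-1}(\psi)\ge\Phi_{n-1}(\pi/2-\psi)$, and the second term integrates to a nonnegative number.

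*Step 4: part (b).* For $\epsilon_0=0$, Eq. (10) gives $v_2^Q=\epsilon\,\partial_3\Phi_n/(2\rho^2R)$. Let $\partial_0$ be the derivative along $\delta M=1$ at fixed $\nu$. Equations (5) and (9) give

$$
(1-2u^2)\,\partial_0\Phi_n\le\partial_3\Phi_n\le\partial_0\Phi_n .
$$

The physical $\nu$ is proportional to $\rho^{-2}$, so

$$
2\rho^{-2}\partial_0\Phi_n=-\rho\,\partial_\rho\Phi_n\big|_\nu=-\rho\,\partial_\rho R_N-2\nu\partial_\nu\Phi_n=R\Lambda .
$$

This proves Eq. (7).

*Step 5: part (c).* We have $q=\nu\rho^2\int d^2y\,a(\rho y)e^{-|\xi+y|^2/2}$. The hypothesis therefore gives $\rho\,\partial_\rho q\ge\beta q$ at fixed $\nu$ and $\xi$, whence $R\Lambda\ge\beta\int G\,qh'$. Also,

$$
qh'=S\,\frac{nq}{1-q}\ge S\ln\frac1S\ge\frac{S_0\ln(1/S_0)}{1-S_0}\,(1-S),
$$

because $S\ln(1/S)/(1-S)$ increases with $S$. Since $\int G\,(1-S)=1-R$, Eq. (8) follows.

*Step 6: optimality.* For $u>1/\sqrt2$, the disc $|v|\le u$ contains a small disc on which $\pi/4<\arg(1-v)<\pi/2$. Take a weak, bounded rate of finite duration, supported where $x/\tau$ lies in this small disc. Both $y$ and $m$ then lie in a convex cone where $\mathrm{Re}\,y^2<0$. Equations (9) and (10) give $v_2^Q<0$ in the round ensemble. ∎

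**Participant eccentricity.** Insert $1/W=\int_0^\infty ds\,e^{-sW}$. The exponential shifts $M$ to $M+2s$, so

$$
\langle Y\,\mathrm{Re}\,Q/W\rangle_M=\int_0^\infty ds\,\Big[\frac{\det M}{\det(M+2s)}\Big]^{n/2}\langle Y\,\mathrm{Re}\,Q\rangle_{M+2s}. \tag{11}
$$

Thus $v_2^\varepsilon>0$ whenever part (a) applies to all the shifted ensembles. This is so if $a$ is log-concave, or if $(1-\sup a)^n\ge1/6$.

For a round ensemble $\langle|Q/W|^2\rangle=2/N$ [15], and the substitution $b=(1+2s\rho^2)^{-1}$ gives

$$
(Rv_2^\varepsilon)(\rho)=\sqrt{N/n}\int_0^1db\;n\,b^{\,n-1}\,(Rv_2^Q)(\rho\sqrt b). \tag{12}
$$

Shrinking $\rho$ to $\rho\sqrt b$ raises $q$ by at most a factor $1/b$. If $S_0>1/6$, Theorem 2 therefore applies to the integrand for all

$$
b\ge b_*=\frac{1-S_0^{1/n}}{1-6^{-1/n}},\qquad b_*<1.
$$

At any size, $|Rv_2^Q|\le1/\sqrt8$ by the Cauchy–Schwarz inequality, because $|Y-\tfrac12|\le\tfrac12$ and $\langle Q\rangle=0$. The remaining range $b<b_*$ thus contributes at most $b_*^n/2$ in magnitude.

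**Sources of arbitrary width.** At first order in $\chi$, positivity also survives isotropic Gaussian smearing of the sources and production points, of any width. To see this, let $\chi_2(r)=\int d\theta\,\chi(re^{i\theta})\cos2\theta$. It is nonnegative for a wedge with $u\le1/\sqrt2$. Smearing with total variance $\sigma^2$ acts on $\chi_2$ through the positive kernel $\sigma^{-2}e^{-(r^2+r'^2)/2\sigma^2}I_2(rr'/\sigma^2)$. Attenuation by the parent source is uncorrelated with $Q$. With $d=z_1-z_0$,

$$
-\langle Y\,\mathrm{Re}\,Q\rangle=n\big\langle\chi(d)\,\big[\tfrac12\mathrm{Re}\,d^2+(n-1)t\big]\big\rangle .
$$

Averaging over $\psi$ turns the two terms into radial integrals of $\chi_2$. Their weights are nonnegative multiples of the Bessel functions $I_0$ and $I_1$, with argument $\epsilon_0|d|^2/4\rho^2$. Hence $v_2^Q>0$, and Eq. (11) gives $v_2^\varepsilon>0$.

### 2.3 Closed forms for weak quenching

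Consider sources that expand self-similarly,

$$
\Gamma(x,\tau)=\kappa\,\tau^{\beta-3}f(x/\tau),\qquad\beta>0, \tag{13}
$$

where $f$ is a mirror-symmetric distribution of velocities $|v|\le u$. An $L^2$ energy loss law with Bjorken dilution has $\beta=1$, and an $L^3$ law has $\beta=2$.

The function $\chi$ is homogeneous of degree $\beta-2$. With a formation time this becomes $\chi(\lambda y)\ge\lambda^{\beta-2}\chi(y)$ for $\lambda\ge1$. For $\beta\le2$, concavity of $1-e^{-\chi}$ then gives the scaling hypothesis of Theorem 2(c).

For Eq. (13) itself, the mean of $\cos2\theta$ weighted by $\chi(re^{i\theta})$ at fixed $r$ is

$$
D=\frac{\int d^2v\,f(v)\,|1-v|^{-\beta}\cos[2\arg(1-v)]}{\int d^2v\,f(v)\,|1-v|^{-\beta}},\qquad 1-2u^2\le D\le1. \tag{14}
$$

We use the known eccentricity cumulants of the round ensemble, $\varepsilon_2\{2\}^2=2/N$ and $\varepsilon_2\{4\}^4=16/[N^2(N+2)]$ [15].

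**Theorem 3.** *Take a round ensemble, the rate (13) and $V\propto-Q/W$, and put $k=\beta/2$. As $\kappa\to0$, for every $N\ge2$,*

$$
\frac{v_2\{\mathrm{SP}\}}{1-R}=\frac{\beta D}{4}\;\frac{2N}{2N+\beta-4}\;\varepsilon_2\{2\}. \tag{15}
$$

*For $D\ne0$, the differential four-particle cumulant obeys*

$$
\frac{v_2\{4\}}{v_2\{\mathrm{SP}\}}=\frac{\varepsilon_2\{4\}}{\varepsilon_2\{2\}}\;
\frac{(n+3)\,[\,n(2+5k-k^2)+3k^2+k+2\,]}{8(n+k)(n+k+1)}. \tag{16}
$$

*Proof.* By dominated convergence and the symmetry among sources, we may replace $1-Y$ by $n\chi(\sqrt2w_1)$. Choose units in which each $|w_j|^2$ is a unit exponential variable. Then $W$ is gamma distributed with shape $n$ and is independent of the direction of $(w_1,\dots,w_n)$. By homogeneity,

$$
A_l\equiv\Big\langle(1-Y)\frac{|Q|^{2l}\,\mathrm{Re}\,Q}{W^{2l+1}}\Big\rangle
=\frac{n\,\langle\chi\,|Q|^{2l}\,\mathrm{Re}\,Q\rangle}{(n+k-1)_{2l+1}},
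$$

where $(\cdot)_j$ is the rising factorial. Averaging over $w_2,\dots,w_n$ replaces $Q$ by $w_1^2$, and $Q|Q|^2$ by $w_1^2\,[\,|w_1|^4+4(n-1)]$. The remaining integrals are

$$
n\,\langle\chi\,|w_1|^{4j}\,\mathrm{Re}\,w_1^2\rangle=(1-R)\,D\,(k)_{2j+1}.
$$

Hence

$$
A_0=\frac{(1-R)\,Dk}{n+k-1},\qquad
\frac{A_1}{A_0}=\frac{(k+1)(k+2)+4(n-1)}{(n+k)(n+k+1)} .
$$

At this order $v_2\{\mathrm{SP}\}=A_0/\varepsilon_2\{2\}$ and $v_2\{4\}=(2\varepsilon_2\{2\}^2A_0-A_1)/\varepsilon_2\{4\}^3$. Substitution gives Eqs. (15) and (16). ∎

For $\beta<4$ and $D>0$, the response per unit eccentricity and suppression *grows* as the number of sources falls. The last factor in Eq. (16) is independent of the coupling and of the expansion. At large $N$ it tends to $17/32$ for $\beta=1$ and to $3/4$ for $\beta=2$.

For isotropic shells moving at speed $u$, binomial expansion of Eq. (14) gives

$$
D=\frac{{}_2F_1(k-1,k+1;1;u^2)}{{}_2F_1(k,k;1;u^2)}=
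\begin{cases}2E(u)/K(u)-1,&\beta=1,\\[2pt] 1-u^2,&\beta=2,\end{cases} \tag{17}
$$

where $K$ and $E$ are complete elliptic integrals of modulus $u$.

For $\beta=1$ and $u=1/\sqrt3$ we have $D\simeq0.65$. Equation (15) then gives $v_2\{\mathrm{SP}\}/(1-R)\simeq0.056$ for $N=20$ and $0.125$ for $N=6$. For $\beta=1$ the sign reverses where $K=2E$, at $u\simeq0.909$. Fast expansion can therefore produce a hard–soft anticorrelation even for isotropic sources.

### 2.4 Decorrelation without loss of response

**Theorem 4.** *In the weak-quenching limit of Theorem 3, let $0<\beta<1/2$ and $D>0$. As $N\to\infty$, the angle $2(\psi_2^{\rm hard}-\psi_2^{\rm soft})$ becomes uniformly distributed. Nevertheless,*

$$
\frac{v_2\{\mathrm{SP}\}}{(1-R)\,\varepsilon_2\{2\}}\to\frac{\beta D}{4},
$$

*which is the full linear response to a smooth elliptic deformation.*

*Proof.* The limit follows from Eq. (15). The same moments give $v_2^Q=(\beta D/4)\,\epsilon\,(1-R)$, so Eq. (3) identifies $\beta D/4$ as the smooth response.

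Set $\rho=1$ and $d_{ij}=z_i-z_j$. After averaging over the parent source, the hard flow vector of an event is a negative multiple of

$$
Z=\sum_{i<j}|d_{ij}|^{\beta-4}\,d_{ij}^2 .
$$

We must show that $\arg Z-\arg Q$ becomes uniform. Call a pair *close* if $|d_{ij}|<\delta=N^{-7/8}$, and split $Z=Z_{\rm close}+Z_{\rm far}$ accordingly.

The far sum has mean zero. Terms with no common source are independent, and $|d|^{\beta-2}$ is locally integrable. Therefore

$$
\langle|Z_{\rm far}|^2\rangle=O(N^3+N^2\delta^{2\beta-2})=o(N^{4-2\beta}),
$$

where the last step uses $\beta<1/2$.

With probability $1-O(N^3\delta^4)\to1$, the close pairs are disjoint, and each midpoint is at least $2\delta$ from all other midpoints and unpaired sources. On this event, condition on the midpoints, the pair lengths and the unpaired positions. Rotating a close pair about its midpoint preserves both the event and the Gaussian weight. The pair orientations are thus independent and uniform, so $\arg Z_{\rm close}$ is uniform.

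The number of pairs closer than $\ell/N$ has mean of order $\ell^2$ and variance $O(\ell^2+\ell^4/N)$. The shortest separation is therefore $O(1/N)$ in probability, and its term in $Z$ is at least of order $N^{2-\beta}$. Because this term has a uniform phase, the probability that $|Z_{\rm close}|$ falls below a fraction $\eta$ of its modulus is $O(\eta)$. Hence $Z_{\rm far}/Z_{\rm close}\to0$ in probability.

Finally, the pair orientations change $Q$ by only $O(N\delta^2)$, whereas $|Q|$ is of order $\sqrt N$. It follows that $\arg Z-\arg Q$ becomes uniform. ∎

In this example, close pairs inflate $v_2^{\rm hard}$ and randomise its direction, but their contribution averages out of the scalar product. A flat distribution of $\psi_2^{\rm hard}-\psi_2^{\rm soft}$ is thus compatible with an intact geometric response.

## 3 Conclusions and outlook

We proved that energy loss gives a positive $v_2\{\mathrm{SP}\}$ in an explicit class of fluctuating media, down to two sources and to all orders in the optical depth. The lower bound (8) contains no factor that suppresses the response at small $N$. The vanishing $v_2\{\mathrm{SP}\}$ proposed in Ref. [2] is therefore not generic. Equation (7) also connects the two observables studied there, $v_2\{\mathrm{SP}\}$ and the system-size dependence of $R_{AB}$.

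Our results do not imply that the simulation of Ref. [3] is wrong. Proposition 1 allows arbitrary dynamics, but Theorems 2–4 assume additive rates, so they do not cover nonlinear hydrodynamics or a local freeze-out temperature. All the results assume Gaussian-distributed sources and soft flow that follows the initial geometry. We have not treated nuclear parton distributions.

Equation (17) suggests that rapid early expansion may contribute to the difference between Ref. [3], which has a glasma stage, and Ref. [5], which has no free streaming before hydrodynamics. This remains a conjecture. Evaluating both sides of Eq. (3) in those codes, with Gaussian source positions, would help to test it.

For $p$+Pb, Eq. (15) with $\beta\le2$ and $N\ge10$ gives $v_2\{\mathrm{SP}\}\le0.25\,(1-R)$ for any expansion speed. Within that model, a sizeable $v_2$ in an unsuppressed event class still requires another mechanism, as Ref. [2] concluded. Measuring $R_{AB}$, $v_2\{\mathrm{SP}\}$ and $v_2\{4\}$ in the same central light-ion events would test Eqs. (15) and (16), which determine the path-length exponent and the expansion factor separately.
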